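\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={6.5in,9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Fire Containment Threshold\\ in Grids of Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Develin and Hartke [2007] proved a conjecture of Wang and Moeller [2002]: for $d\geq3$, a fire that starts at one vertex of the $d$-dimensional square grid cannot be contained with fewer than $2d-1$ firefighters per time step. We give a short, self-contained proof. Its main step is that any $m\geq1$ vertices at a common distance from the origin have at least $m+(d-2)\sqrt{m}+1$ neighbors one step farther out. This follows from reading the coordinates once forwards and once backwards, with no case analysis and no induction on the dimension. The same inequality gives their theorem that no fixed number of firefighters contains every finite outbreak.
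\end{abstract}

\section{Introduction}

In the firefighter problem of Hartnell~\cite{Hartnell}, some vertices of a graph catch fire at time $0$. Each later time step has two phases. First, at most $f$ firefighters are placed, each defending one vertex that is not burnt. Second, every undefended neighbor of a burnt vertex becomes burnt. Both states are permanent. The outbreak is \emph{contained} if only finitely many vertices ever burn, and one asks for the least $f$ that makes containment possible.

Wang and Moeller~\cite{WangMoeller} showed that $2d-1$ firefighters contain a one-vertex outbreak in the $d$-dimensional square grid. They conjectured that for $d\geq3$ no smaller number does. Fogarty~\cite{Fogarty} introduced a Hall-type condition for proving lower bounds of this kind, and Develin and Hartke~\cite{DevelinHartke} strengthened it and settled the conjecture. Tennenholtz, Caramanis and Mannor~\cite{TCM} later met the same value $2d-1$ in their growth-rate analysis of a stochastic model. Lower bounds for growing numbers of firefighters appear in \cite{AbelloCapalbo,DMT,ABK}, but those results allow a large initial fire and do not give the one-vertex threshold.

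The proof in \cite{DevelinHartke} is the simplest that we know of in the literature. Its difficulty lies in an estimate for the growth of the fire front \cite[Lemma~4]{DevelinHartke}. That estimate is proved by reducing to one orthant, inducting on $d$ with a separate argument for $d=3$, and distinguishing cases by the number of values a coordinate takes and by the size of an extreme slice. A second estimate \cite[Lemma~7]{DevelinHartke}, proved by compressions, is needed for large outbreaks. In section~\ref{sec:grids} we obtain both the threshold and the theorem on large outbreaks from one inequality, Lemma~\ref{lem:growth}. Its proof consists of an injection and the inequality of arithmetic and geometric means. The theorems are due to Develin and Hartke; our contribution is this inequality and the resulting proof. No outside result is used.

We write $\mathbb{L}^{d}$ for the graph on $\mathbb{Z}^{d}$ in which two vertices are adjacent when they differ by one of the vectors $\pm e_{1},\ldots,\pm e_{d}$. The distance from $v=(v_{1},\ldots,v_{d})$ to the origin is $|v_{1}|+\cdots+|v_{d}|$. The \emph{end} of a time step is the moment after the fire has spread.

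\section{\label{sec:grids}Square Grids of Dimension Three and Higher}

As in \cite{Fogarty,DevelinHartke}, we follow the front of the fire outwards and charge it for the firefighters that may be waiting ahead of it. Our form of this bookkeeping, by a cumulative budget, is close to the one in \cite{DMT}.

\begin{definition}\label{def:front}
Let $D_{n}$ be the set of vertices of $\mathbb{L}^{d}$ at distance $n$ from the origin. For $A\subseteq D_{n}$, let $A^{+}$ be the set of vertices of $D_{n+1}$ that have a neighbor in $A$.

Suppose the fire starts at the origin and at most $f$ firefighters are placed per time step. Let $B_{n}$ be the set of burnt vertices in $D_{n}$, and $p_{n}$ the number of defended vertices in $D_{n}$, both taken at the end of time step $n$. Put $B_{0}=D_{0}$, $r_{0}=0$, and $r_{n}=fn-(p_{1}+\cdots+p_{n})$.
\end{definition}

\begin{lemma}\label{lem:budget}
For every $n\geq0$ we have $r_{n}\geq0$ and
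\[
|B_{n+1}|-r_{n+1}\;\geq\;|B_{n}^{+}|-r_{n}-f.
\]
\end{lemma}

\begin{proof}
The numbers $p_{1},\ldots,p_{n}$ count disjoint sets of vertices, all defended during the first $n$ time steps, so $r_{n}\geq0$. At the end of time step $n+1$ every vertex of $B_{n}^{+}$ is burnt or defended, so $|B_{n+1}|\geq|B_{n}^{+}|-p_{n+1}$. Now subtract $r_{n+1}=r_{n}+f-p_{n+1}$.
\end{proof}

To bound $|A^{+}|$ from below, we cut each vertex of $A$ in two at a coordinate.

\begin{definition}
Let $\sigma(x)=1$ for $x\geq0$ and $\sigma(x)=-1$ for $x<0$. For $1\leq j\leq d$, the \emph{$j$-head} and the \emph{$j$-tail} of a vertex $v$ are, respectively,
\[
\bigl(v_{1},\ldots,v_{j-1},\sigma(v_{j})\bigr)\qquad\text{and}\qquad\bigl(\sigma(v_{j}),v_{j+1},\ldots,v_{d}\bigr).
\]
\end{definition}

The next proof pushes outwards a vertex that is extreme among those with a given head. Develin and Hartke push outwards the vertices that are extreme in all of $A$. Taking the extreme within each class is Janet's rule for multiplicative variables of monomials \cite{Janet} (see also \cite{IoharaMalbos}), here adapted to allow signs. The product bound in the second half of the proof is the trivial planar case of the Loomis--Whitney inequality~\cite{LoomisWhitney}.

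\begin{lemma}\label{lem:growth}
In $\mathbb{L}^{d}$ with $d\geq2$, every nonempty $A\subseteq D_{n}$ satisfies
\[
|A^{+}|\;\geq\;|A|+(d-2)\sqrt{|A|}+1.
\]
\end{lemma}

\begin{proof}
Let $h_{j}$ and $t_{j}$ be the numbers of distinct $j$-heads and $j$-tails of members of $A$. We first show that
\begin{equation}\label{eq:heads}
|A^{+}|\geq h_{1}+\cdots+h_{d}.
\end{equation}
Given $j$ and a $j$-head $H$ occurring in $A$, choose $v\in A$ with $j$-head $H$ and with $|v_{j}|$ as large as possible. Then $w=v+\sigma(v_{j})e_{j}$ lies in $A^{+}$, has $j$-head $H$, and has $|w_{j}|=|v_{j}|+1$. The vertex $w$ agrees with $v$ in its first $j-1$ coordinates. By the choice of $v$, it agrees with no member of $A$ in its first $j$ coordinates. So $w$ determines $j$, and hence also $H$. Distinct pairs $(j,H)$ therefore give distinct vertices of $A^{+}$, which proves (\ref{eq:heads}). Reversing the order of the coordinates gives $|A^{+}|\geq t_{1}+\cdots+t_{d}$ as well.

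A vertex $v\in D_{n}$ is determined by its $j$-head and $j$-tail together, because $|v_{j}|=n-\sum_{i\neq j}|v_{i}|$. Thus $h_{j}t_{j}\geq|A|$, and so $h_{j}+t_{j}\geq2\sqrt{|A|}$. For the same reason, the $1$-tail alone determines $v$, and so does the $d$-head. Thus $t_{1}=h_{d}=|A|$, while $h_{1},t_{d}\geq1$. Adding the two bounds on $|A^{+}|$, we get
\[
2|A^{+}|\;\geq\;\sum_{j=1}^{d}(h_{j}+t_{j})\;\geq\;2\bigl(|A|+1\bigr)+2(d-2)\sqrt{|A|}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:growth} will keep the fire going once its front has five vertices. To get that far we use the faster growth next to the origin, as in \cite[Lemma~5]{DevelinHartke}.

\begin{lemma}\label{lem:start}
If $A\subseteq D_{1}$ and $|A|\geq2$, then $|A^{+}|\geq|A|+4d-5$.
\end{lemma}

\begin{proof}
Fix distinct $u,v\in A$. Each has $2d-1$ neighbors in $D_{2}$, and only $u+v$ can be common to both. This gives at least $4d-3$ vertices of $A^{+}$. Each of the other $|A|-2$ vertices $w\in A$ adds the vertex $2w$, whose only neighbor in $D_{1}$ is $w$.
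\end{proof}

\begin{theorem}[Develin and Hartke]\label{thm:main}
For $d\geq3$, the least number of firefighters per time step that can contain a one-vertex outbreak in $\mathbb{L}^{d}$ is $2d-1$.
\end{theorem}

\begin{proof}
Translate the outbreak to the origin. With $2d-1$ firefighters, defend all but one of the neighbors of the origin, and then defend the $2d-1$ neighbors in $D_{2}$ of the one that burns. This contains the fire.

Now let $f=2d-2$, and consider any placement of at most $f$ firefighters per time step. Put $s_{n}=|B_{n}|-r_{n}$. By Lemma~\ref{lem:budget},
\begin{equation}\label{eq:step}
|B_{n}|\geq s_{n}\qquad\text{and}\qquad s_{n+1}\geq s_{n}+\bigl(|B_{n}^{+}|-|B_{n}|\bigr)-f.
\end{equation}
Since $s_{0}=|B_{0}|=1$ and $|B_{0}^{+}|=2d$, we have $s_{1}\geq2$. So Lemma~\ref{lem:start} applies to $B_{1}$, and
\[
s_{2}\geq2+(4d-5)-(2d-2)=2d-1\geq5.
\]
Suppose that $s_{n}\geq5$. Then $|B_{n}|\geq5$, and Lemma~\ref{lem:growth} gives
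\[
|B_{n}^{+}|-|B_{n}|\;\geq\;(d-2)\sqrt{5}+1\;>\;2(d-2)+1\;=\;f-1,
\]
where the strict inequality uses $d\geq3$. The left side is an integer, so it is at least $f$, and (\ref{eq:step}) gives $s_{n+1}\geq s_{n}\geq5$. By induction $|B_{n}|\geq5$ for all $n\geq2$, so infinitely many vertices burn.
\end{proof}

The theorem on large outbreaks \cite[Theorem~8]{DevelinHartke} needs no further estimate.

\begin{theorem}[Develin and Hartke]
For every $d\geq3$ and $f\geq1$, some finite outbreak in $\mathbb{L}^{d}$ cannot be contained with $f$ firefighters per time step.
\end{theorem}

\begin{proof}
Choose $k$ with $|D_{k}|\geq f^{2}$, and start the fire on $D_{k}$. Define $B_{n}$, $p_{n}$ and $r_{n}$ as in Definition~\ref{def:front}, with $D_{k+n}$ in place of $D_{n}$, and put $s_{n}=|B_{n}|-r_{n}$. The proof of Lemma~\ref{lem:budget} is unchanged, so (\ref{eq:step}) holds. We have $s_{0}\geq f^{2}$. If $s_{n}\geq f^{2}$, then Lemma~\ref{lem:growth} gives $|B_{n}^{+}|-|B_{n}|\geq f$, and so $s_{n+1}\geq s_{n}$. Hence no $B_{n}$ is empty.
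\end{proof}

\section{Future Work}

Lemma~\ref{lem:growth} gives up sharpness for brevity. Within one orthant, the exact minimum of $|A^{+}|$ is governed by Macaulay's theorem~\cite{Macaulay}, and for $d=3$ the true gain $|A^{+}|-|A|$ is at least about $\sqrt{2|A|}$. Develin and Hartke use this sharper rate for a separate result, not treated here, on the number of vertices that can be saved in a finite cube. Can a count of heads and tails give that result too?

The proof of Lemma~\ref{lem:growth} relies on the fact that distance in $\mathbb{L}^{d}$ is a sum over coordinates. It would be interesting to find an analogous count for the face-centered and body-centered cubic lattices, and to see whether it yields their one-vertex thresholds.

\end{document}
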